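# Global regularity for the Obukhov model at the endpoint and on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev and Zlatoš proved that the inviscid Obukhov shell model is globally regular in $H^s$ for $s>1$. They asked whether this holds for $s=1$, and whether it holds for the branched model. We answer both questions affirmatively. On any tree of bounded degree, with no dissipation or with any nondecreasing dissipation, the lifespan is at least $c/\limsup \lambda^{|Q|}|u_Q(0)|$. For the inviscid model this bound is optimal up to the constant. For that model and $s>1$ we also show that the largest possible growth of the $H^s$ norm is $t^{s/(s-1)}$, up to logarithms.

## 1. Introduction

Fix $\lambda>1$ and an infinite rooted tree $\mathcal T$ in which every vertex has at most $d$ children. Write $O$ for the root. For a vertex $Q$, write $|Q|$ for its generation, $\tilde Q$ for its parent and $\operatorname{ch}(Q)$ for its set of children. Given $0\le\nu_0\le\nu_1\le\cdots$, consider

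$$
u_Q'=\lambda^{|Q|}u_{\tilde Q}u_Q-\lambda^{|Q|+1}\sum_{R\in \operatorname{ch}(Q)}u_R^2-\nu_{|Q|}u_Q,\qquad u_{\tilde O}\equiv0. \tag{1.1}
$$

The model is *inviscid* if all $\nu_j$ vanish. We call the case $d=1$ the *chain*. The inviscid chain is the Obukhov model [O, W],
$$u_j'=\lambda^ju_{j-1}u_j-\lambda^{j+1}u_{j+1}^2 .$$
On the $d$-ary tree, the inviscid system is the branched Obukhov model of [KZ]. Dyadic cubes in $\mathbb R^3$ correspond to $d=8$ and $\lambda=2^{5/2}$. Put

$$
\|u\|_{H^s}^2=\sum_Q\lambda^{2s|Q|}u_Q^2,\qquad \|u\|_{\mathcal B}=\sup_Q\lambda^{|Q|}|u_Q|,\qquad \omega(u)=\limsup_{|Q|\to\infty}\lambda^{|Q|}|u_Q| .
$$

Every $u^0\in\mathcal B$ generates a unique maximal solution that is locally bounded in $\mathcal B$. We denote its lifespan by $T_*$. Note that $H^1\subset\mathcal B$ and that $\omega=0$ on $H^1$.

### Previous results

* Kiselev and Zlatoš [KZ, Theorem 1.2] proved global regularity of the inviscid chain in $H^s$ for $s>1$. Their proof is by contradiction and states no growth bound. They posed three further cases: the endpoint $s=1$, the branched model, and the viscous model.
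* Cheskidov, Dai and Palasek [CDP, Corollary 1.8] constructed blowup for the inviscid chain from data lying in every $H^r$ with $r<1$. In [CDP, Remark 1.9(iv)], from September 2026, they record that the case $H^1$ remains open. They also observe there that if $\lambda^ju^0_j\to\omega>0$, then the limit solves a Riccati equation, so that
$$T_*\le \frac1{(\lambda-\lambda^{-1})\,\omega}. \tag{1.2}$$
* Looi [L] has announced global regularity for the chain with Navier–Stokes dissipation, for data in and above the Sobolev space that is critical for the viscous equation. See also the account in [P].
* Palasek [P] showed that smooth data can blow up in the inviscid chain if the frequencies $\lambda^j$ are replaced by a super-exponential sequence.

I know of no earlier global regularity theorem for general data in the branched model.

### New results

**Theorem 1.** *There is $c=c(\lambda,d)>0$ such that, for every nondecreasing sequence $\nu_j\ge0$ and every $u^0\in\mathcal B$,*
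$$T_*\ge c/\omega(u^0).$$
*In particular, the solution is global if $\lambda^{|Q|}u^0_Q\to0$. For every $s\ge1$ and $u^0\in H^s$, equation (1.1) has a unique solution $u\in C([0,\infty);H^s)$.*

This settles the endpoint problem and the branched problem of [KZ], with no relation required between $d$ and $\lambda$. By (1.2), the lifespan bound is optimal up to the value of $c$. For the inviscid chain with $\lambda^ju_j^0\to\omega\ge0$, the solution is therefore global if and only if $\omega=0$. The theorem also covers the chain with Navier–Stokes dissipation, for which we claim no priority.

For the inviscid model, let
$$\Gamma_s(t)=\sup\{\|u(t)\|_{H^s}:\ \|u^0\|_{H^s}\le1\}.$$

**Theorem 2.** *Let $s>1$. There are $c,C>0$, depending only on $\lambda,d,s$, such that*
$$c\,t^{s/(s-1)}\le\Gamma_s(t)\le C\,t^{s/(s-1)}(\log t)^C\qquad(t\ge3).$$
*At the endpoint, $\Gamma_1(t)\ge c\,e^{ct^2}$ for some $c=c(\lambda)>0$.*

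We do not prove an upper bound for $\Gamma_1$.

For a class of random data in $H^s$, [KZ, Theorem 1.3] gives almost sure relaxation to the lowest mode in $H^r$ for $r<s$. At the cost of one derivative, this holds for all data.

**Theorem 3.** *For the inviscid chain and every $u^0\in H^s$ with $s>1$, the solution converges as $t\to\infty$ to one of the states $(\pm\|u^0\|_{\ell^2},0,0,\dots)$. The convergence holds in $H^r$ for every $r<s-1$.*

### Method

The main new estimate is Proposition 4. It says that, far enough from the root, the rescaled energy of a subtree can exceed a level $m$ only during a time interval of length $O(1/m)$.

An induction on scales (Proposition 9) then shows that a cascade crossing $D$ generations of small data must reach an amplitude doubly exponential in $D$, unless it is slow enough for dissipation to act. The energy permits only exponential amplitudes.

Several ingredients come from earlier work. The sign property (2.2), and the idea of following a front through the growth inequality (2.3), are from [KZ]. The cross term in Step 2 of Section 3 is in the spirit of the Lyapunov functions of [C, CDP]. The damping of a mode before the front arrives is the mechanism attributed to Looi in [P]. The lower bounds in Theorem 2 reverse an inverse cascade in time, as in [CDP].

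Unless stated otherwise, constants depend only on $\lambda$ and $d$.

## 2. Preliminaries

Put $x_Q=\lambda^{|Q|+1}u_Q$ and $\delta=\lambda^{-2}$. Then (1.1) becomes

$$
x_Q'=x_{\tilde Q}x_Q-\sigma_Q-\nu_{|Q|}x_Q,\qquad \sigma_Q=\delta\sum_{R\in\operatorname{ch}(Q)}x_R^2. \tag{2.1}
$$

**Local theory.** Let $X$ be either $\ell^\infty$ or the space with norm $\|x\|_X^2=\sum\lambda^{2(s-1)|Q|}x_Q^2$, where $s\ge1$. These correspond to $\mathcal B$ and $H^s$. The bilinear map
$$\mathcal N(x,y)_Q=x_{\tilde Q}y_Q-\delta\sum_{R\in\operatorname{ch}(Q)}x_Ry_R$$
satisfies $\|\mathcal N(x,y)\|_X\le(1+d)\|x\|_\infty\|y\|_X$. Also $\|x\|_\infty\le\|x\|_X$, and the damping acts by contractions.

Picard iteration in Duhamel's formula therefore gives a unique maximal solution with $C^1$ components. If $T_*<\infty$, then $x$ is unbounded on $\mathcal T\times[0,T_*)$. By Gronwall's inequality, data in $H^s$ with $s\ge 1$ give $u\in C([0,T_*);H^s)$. So for Theorem 1 it suffices to prove the lifespan bound.

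**Signs.** By (2.1), the function $x_Q(t)\exp\big(\nu_{|Q|}t-\int_0^tx_{\tilde Q}\big)$ is nonincreasing. Hence

$$
x_Q(t_0)\le0\ \Longrightarrow\ x_Q(t)\le0\quad\text{for all } t\ge t_0. \tag{2.2}
$$

With $A_Q(t)=\int_0^tx_Q^+$, it also follows that

$$
x_R^+(t)\le|x_R(0)|\exp\big(A_Q(t)-\nu_{|R|}t\big)\qquad(R\in\operatorname{ch}(Q)). \tag{2.3}
$$

**Energy.** Write $R\succeq Q$ if $R$ is $Q$ or a descendant of $Q$, and $R\succ Q$ if in addition $R\neq Q$. For $N\ge|Q|$, let $S(Q,N)=\{R\succeq Q:|R|\le N\}$ and

$$
F_{Q,N}=\max_{R\in S(Q,N)}|x_R|,\qquad \mathcal E_{Q,N}=\sum_{R\in S(Q,N)}\delta^{|R|-|Q|}x_R^2 .
$$

The cubic terms in the derivative of $\mathcal E_{Q,N}$ telescope:

$$
\tfrac12\mathcal E_{Q,N}'=x_{\tilde Q}x_Q^2-\sum_{R\in S(Q,N)}\delta^{|R|-|Q|}\nu_{|R|}x_R^2-\delta^{N-|Q|}\sum_{R\succeq Q,\ |R|=N}x_R\sigma_R . \tag{2.4}
$$

Suppose that $|x_R|\le\mu$ for all descendants $R$ of $Q$ in generation $N+1$. By Cauchy–Schwarz, the last term of (2.4) is then bounded in absolute value by

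$$
d\mu^2\,d^{(N-|Q|)/2}\,\mathcal E_{Q,N}^{1/2}. \tag{2.5}
$$

For inviscid $H^1$ solutions, letting $N\to\infty$ in (2.4) shows that $\|u\|_{\ell^2}$ is conserved.

## 3. Large values are short-lived

Put $\theta=d^{-2}$, $\Lambda=\lambda d^2$ and
$$W_{Q,N}=\theta^{N-|Q|}\mathcal E_{Q,N}^{1/2}.$$
Directly from the definitions,

$$
W_{R,N}\le\Lambda^{|R|-|Q|}W_{Q,N}\quad(R\in S(Q,N)),\qquad \Lambda^{-(N-|Q|)}F_{Q,N}\le W_{Q,N}\le CF_{Q,N}. \tag{3.1}
$$

For a continuous $f\ge0$ on a compact interval $J$, define
$$[f]_J=\sup_{m>0}\ m\cdot\operatorname{diam}\{t\in J:f(t)\ge m\},$$
with $\operatorname{diam}\emptyset=0$. This quantity dominates the weak $L^1$ quasinorm of $f$.

Let $N\ge|P|$, and let $J\subset[0,T_*)$ be a compact interval of positive length. Call $(P,N,J)$ **admissible** if

* $\nu_N|J|\le1$, and
* $|x_R|\le1/|J|$ on $J$ for every descendant $R$ of $P$ in generation $N+1$.

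Finally, let $\beta(i)=(3/4)^{\lfloor i/2\rfloor}$. Note that $\beta(i)\le2e^{-i/7}$.

**Proposition 4.** *If $(P,N,J)$ is admissible and $Q\in S(P,N)$, then*
$$[W_{Q,N}]_J\le C\Big(1+|J|\max_JW_{P,N}\Big)^{\beta(|Q|-|P|)} .$$

*Proof.* The statement is invariant under the rescaling $x(t)\mapsto hx(t_0+ht)$, $\nu\mapsto h\nu$. So we may assume $J=[0,1]$. Drop the index $N$ and put $Y_Q=(1+W_Q^2)^{1/2}$. Write $Q^*$ for the grandparent of $Q$. Throughout, $I$ denotes an arbitrary compact subinterval of $J$.

**Step 1: each $Y_Q$ is essentially unimodal.** Let $Q\in S(P,N)$. Apply (2.4) and (2.5) with $\mu=1$, and use $\theta\sqrt d\le1$. This gives
$$(Y_Q^2)'=\Pi_Q+b_QY_Q^2,\qquad \Pi_Q=2\theta^{2(N-|Q|)}x_{\tilde Q}x_Q^2,\qquad |b_Q|\le2+d .$$
By (2.2), $\Pi_Q$ is nonnegative up to some time and nonpositive afterwards. Thus $Y_Q^2\exp(-\int_0^tb_Q)$ is first nondecreasing and then nonincreasing, where either phase may be absent. This function is comparable to $Y_Q^2$. Hence, for some constant $\kappa>0$,

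$$
Y_Q(t)\ge\kappa\min\{Y_Q(t_1),Y_Q(t_2)\}\qquad(t_1\le t\le t_2), \tag{3.2}
$$

$$
\int_I|\Pi_Q|\le C\max_IY_Q^2 . \tag{3.3}
$$

**Step 2: a quartic estimate for one mode.** Let $R\in S(P,N)$ with $|R|\ge|P|+2$. Put
$$k=N-|R|,\qquad a=x_{R^*},\qquad b=x_{\tilde R},\qquad z=x_R,\qquad M=\max_IY_{R^*}\ge1 .$$
We have $b'\le ab-\delta z^2+|b|$ and $z'=bz-\sigma_R-\nu_{|R|}z$. Therefore

$$
\delta z^4\le-(bz^2)'+(|a|+2|b|+3)\,|b|z^2+2|b|\,|z|\sigma_R . \tag{3.4}
$$

By (3.1), $\theta^k(|a|+|b|+|z|)\le CM$ on $I$. By (3.1) and (3.3) at the vertex $R$,
$$\theta^{2k}\int_I|b|z^2\le CM^2 .$$
We also have
$$\theta^{2k}\int_I|z|\sigma_R\le CM^2 .$$
For $k\ge1$ this follows from (3.1) and (3.3) at the children of $R$. For $k=0$ it follows from $\sigma_R\le d$.

Multiplying (3.4) by $\theta^{3k}$ and integrating over $I$ gives

$$
\theta^{3(N-|R|)}\int_Ix_R^4\le C\max_IY_{R^*}^3 . \tag{3.5}
$$

**Step 3: a quartic estimate for a subtree.** Let $Q\in S(P,N)$ with $|Q|\ge|P|+2$. Then
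$$W_Q^2=\sum_{R\in S(Q,N)}\Lambda^{-2(|R|-|Q|)}\,\theta^{2(N-|R|)}x_R^2 .$$
At most $d^i$ of these vertices satisfy $|R|-|Q|=i$. For each of them, $Y_{R^*}\le\Lambda^iY_{Q^*}$ by (3.1). Minkowski's inequality, (3.5) and $\theta\le 1$ give
$$\|W_Q^2\|_{L^2(I)}\le C\sum_{i\ge0}d^i\Lambda^{-2i}\Lambda^{3i/2}\max_IY_{Q^*}^{3/2}=C\sum_{i\ge0}\lambda^{-i/2}\max_IY_{Q^*}^{3/2}.$$
The series converges. Since $|I|\le1\le Y_{Q^*}$, we obtain

$$
\int_IY_Q^4\le C\max_IY_{Q^*}^3 . \tag{3.6}
$$

**Step 4: iteration.** Put $V_Q=[Y_Q]_J\ge1$. Let $Q$ be as in Step 3, and let $m,\rho>0$. Let $H$ be the convex hull of $\{Y_Q\ge m\}$, and let $H'$ be the convex hull of $\{Y_{Q^*}\ge\rho m\}$. By definition, $m|H'|\le V_{Q^*}/\rho$.

The set $H\setminus H'$ consists of at most two intervals. On the closure $I$ of either one, we have $Y_{Q^*}\le\rho m$, and $Y_Q\ge\kappa m$ by (3.2). So (3.6) gives $m|I|\le C\rho^3$. Taking the supremum over $m$,
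$$V_Q\le V_{Q^*}/\rho+C\rho^3 .$$
The choice $\rho=V_{Q^*}^{1/4}$ yields
$$V_Q\le C_1V_{Q^*}^{3/4},\qquad C_1\ge1 .$$

Iterating, every $Q\in S(P,N)$ satisfies $V_Q\le C_1^4V_{Q_0}^{\beta(|Q|-|P|)}$, where $Q_0$ is $P$ or a child of $P$. Finally,
$$V_{Q_0}\le\max_JY_{Q_0}\le\Lambda\big(1+\max_JW_P\big),\qquad [W_Q]_J\le V_Q .$$
This proves the proposition. ∎

**Corollary 5.** *Let $(P,N,J)$ be admissible, and suppose that $|J|\max_JF_{P,N}\le e^G$ with $G\ge1$. Let $Q\in S(P,N)$ satisfy $|Q|-|P|\ge7\log G$. Then*
$$[F_{Q,N}]_J\le C\Lambda^{N-|Q|}. \tag{3.7}$$
*If in addition $|Q|=N-1$, then, for a constant $C_0\ge1$,*
$$\int_J|x_Q|\le1+C_0\log_+\Big(|J|\max_J|x_Q|\Big). \tag{3.8}$$

*Proof.* We have $\beta(|Q|-|P|)\le2/G$, so (3.7) follows from Proposition 4 and (3.1).

If $|Q|=N-1$, then (3.7) shows that $\{t\in J:|x_Q|\ge m\}$ has measure at most $\min\{|J|,C_0/m\}$. Integrate this over $0<m\le\max_J|x_Q|$, splitting at $m=1/|J|$. ∎

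## 4. The front

Let $L=L(\lambda,d)$ be a large constant with $L\ge6$ and $e^L\ge12(1+d)$. Its value is fixed in Proposition 9. No other constant in this section depends on $L$.

We work under the following standing assumption, for some finite $T\le T_*$ and some integer $n\ge1$:

$$
|x_Q(0)|\le\varepsilon:=e^{-L}/T\qquad\text{whenever }|Q|\ge n. \tag{4.1}
$$

**Lemma 6.** *Let $|Q|\ge n$, $t<T$ and $A_Q(t)\le1$. Then every $R\succ Q$ satisfies $|x_R|\le6\varepsilon$ on $[0,t]$. In particular, $A_R(t)\le1/2$.*

*Proof.* Let $Z=\sup_{R\succ Q}|x_R|$, which is bounded and measurable on $[0,t]$. By (2.1),
$$Z(t')\le U(t'):=\varepsilon+\int_0^{t'}\big(x_Q^+Z+(1+d)Z^2\big).$$
The function $\Phi=e^{-A_Q}U$ satisfies $\Phi(0)=\varepsilon$ and $\Phi'\le e(1+d)\Phi^2$ almost everywhere on $[0,t]$. Since $e(1+d)\varepsilon T\le1/2$, we get $\Phi\le2\varepsilon$. Thus $Z\le2e\varepsilon\le6\varepsilon$. The last claim follows from $6\varepsilon T\le1/2$. ∎

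Define the activation times
$$\tau_Q=\inf\{t\in[0,T):A_Q(t)\ge1\},\qquad t_N(P)=\min\{\tau_Q:Q\succeq P,\ |Q|=N\},$$
with value $\infty$ when the set is empty. These times are positive. Lemma 6 has two consequences.

* If $|Q|\ge n$, $R\succ Q$ and $\tau_R<\infty$, then $\tau_Q<\tau_R$. So $t_N(P)$ is strictly increasing in $N\ge\max\{n,|P|\}$ for as long as it is finite.
* Let $N\ge\max\{n,|P|\}$ and $t_N(P)<\infty$. Then $(P,N,J)$ is admissible whenever $J\subset[0,t_N(P)]$ and $\nu_N|J|\le1$.

**Lemma 7 (cost of one step).** *Let $N\ge\max\{n,|P|\}$ and $t_{N+1}(P)<\infty$. Put $I=[t_N(P),t_{N+1}(P)]$. Then some $Q\succeq P$ with $|Q|=N$ satisfies*
$$\int_Ix_Q^+\ge\log\frac1{\varepsilon|I|}+\nu_{N+1}t_N(P)-2 .$$

*Proof.* Choose $R\succeq P$ with $|R|=N+1$ and $\tau_R=t_{N+1}(P)$. Let $Q$ be its parent. Since $A_Q(t_N(P))\le1$, Lemma 6 gives $A_R(t_N(P))\le1/2$. By (2.3),
$$\frac12\le\int_Ix_R^+\le\varepsilon|I|\exp\Big(1+\int_Ix_Q^+-\nu_{N+1}t_N(P)\Big).$$
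Take logarithms. ∎

**Lemma 8 (amplitude of one step).** *In the setting of Lemma 7, define*
$$g=\log\frac1{\varepsilon|I|},\qquad \gamma=\log\frac{\max_IF_{P,N+1}}{\varepsilon}.$$
*Suppose that $\nu_{N+1}|I|\le1$. Suppose also that $\gamma\le G$ and $N-|P|\ge7\log G$ for some $G\ge1$. Then*
$$\gamma\ge(1+2\eta)g,\qquad\text{where }\eta=1/(4C_0).$$

*Proof.* The triple $(P,N+1,I)$ is admissible, and $|I|\max_IF_{P,N+1}=e^{\gamma-g}\le e^G$. Lemma 7 and (3.8) give
$$g-2\le1+C_0(\gamma-g)_+ .$$
Since $g\ge L\ge6$, it follows that $C_0(\gamma-g)_+\ge g/2$. ∎

A **passage of depth $D\ge1$** is a pair $(P,D)$ with $|P|\ge n$ and $t_N(P)<\infty$, where $N=|P|+D$. Its **time interval** and **height** are
$$J=[\tau_P,t_N(P)],\qquad G=\log\frac{\max_JF_{P,N}}{\varepsilon}.$$
The passage is **fast** if $\nu_N|J|\le1$. In the inviscid model every passage is fast.

**Proposition 9.** *There are constants $K$ and $L$, depending only on $\lambda$ and $d$, such that every fast passage of depth $D$ has height at least $e^{D/K}$.*

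*Proof.* Choose the constants in the following order.

1. Choose $C_2\ge1$ so that $C\Lambda^D\le e^{C_2D}$ for all $D\ge1$, where $C$ is the constant in (3.7). Put $B=(2+1/\eta)C_2$.
2. Choose $K\ge100$ with $K\log(1+\eta)\ge100$.
3. Choose $D_0\ge40$ so that $e^{\lfloor D/10\rfloor/K}\ge BD$ for all $D>D_0$.
4. Choose $L\ge1+e^{D_0/K}$, subject also to the earlier requirements on $L$.

Let $(P,D)$ be a fast passage, with $N,J,G$ as above. Choose $R_0\succeq P$ with $|R_0|=N$ and $\tau_{R_0}=t_N(P)$. By Lemma 6, $\int_Jx_{R_0}^+\ge1/2$. Hence $\max_Jx_{R_0}\ge1/(2T)$, and so $G\ge L-1$. This proves the claim for $D\le D_0$.

Now let $D>D_0$ and assume the claim for all smaller depths. Suppose for contradiction that $G<e^{D/K}$. Put $q=\lfloor D/10\rfloor$, so that $7\log G\le q$.

Let $P_1$ be the ancestor of $R_0$ in generation $|P|+q$, and put $F=F_{P_1,N}$. Then $t_N(P_1)=t_N(P)$. Applying (3.7) to the admissible triple $(P,N,J)$ gives

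$$
[F]_J\le e^{C_2D}. \tag{4.2}
$$

Consider the indices $j$ with $|P|+2q\le j<N$. There are at least $8q$ of them. For each one, put
$$I_j=[t_j(P_1),t_{j+1}(P_1)]\subset J,\qquad g_j=\log\frac1{\varepsilon|I_j|},\qquad \gamma_j=\log\frac{\max_{I_j}F}\varepsilon\le G .$$
Since $j-|P_1|\ge q\geq 7\log G$ and $F\ge F_{P_1,j+1}$, Lemma 8 applied at $P_1$ gives

$$
\gamma_j\ge(1+2\eta)g_j. \tag{4.3}
$$

Let $i<j<k$ be three such indices, and put $\mu=\min\{\gamma_i,\gamma_k\}$. The interval $I_j$ lies between two times at which $F\ge\varepsilon e^\mu$. So (4.2) gives $g_j\ge\mu-C_2D$. By (4.3) and the choice of $B$,

$$
\gamma_j\ge(1+\eta)\min\{\gamma_i,\gamma_k\}\qquad\text{if }i<j<k\text{ and }\min\{\gamma_i,\gamma_k\}\ge BD. \tag{4.4}
$$

Call $j$ *high* if $\gamma_j\ge BD$. By (4.4), the high indices are consecutive. Also by (4.4), each range $[(1+\eta)^l,(1+\eta)^{l+1})$ contains $\gamma_j$ for at most two high indices $j$. High indices satisfy $1\le\gamma_j\le G$, so their number is at most
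$$2+\frac{2\log G}{\log(1+\eta)}\le2+\frac D{50}\le q .$$
Hence there are $q$ consecutive indices $j_0,\dots,j_0+q-1$, none of which is high.

Choose $R\succeq P_1$ with $|R|=j_0+q$ and $\tau_R=t_{j_0+q}(P_1)$. Let $P_2$ be its ancestor in generation $j_0$. Then $(P_2,q)$ is a passage whose time interval lies in $I_{j_0}\cup\dots\cup I_{j_0+q-1}$. It is fast because $\nu_{j_0+q}\le\nu_N$. Its height is less than $BD\le e^{q/K}$. This contradicts the induction hypothesis. ∎

## 5. Proof of Theorem 1

Continue to assume (4.1), and write $t_N=t_N(O)$.

Let $N\ge n$, and let $t<T$ with $t\le t_N$. By Lemma 6, we may use (2.5) on $[0,t]$ with $Q=O$ and $\mu=6\varepsilon$. Then (2.4) gives
$$\mathcal E_{O,N}(t)^{1/2}\le Cd^{N/2}\big(\|x(0)\|_\infty+\varepsilon^2T\big).$$
Since $F_{O,N}\le\lambda^N\mathcal E_{O,N}^{1/2}$ and $\varepsilon T\le1$, there is a constant $C_3\geq 1$ such that

$$
F_{O,N}(t)\le\varepsilon e^{G_N},\qquad G_N:=C_3N+G_0,\qquad G_0:=\log\big(1+\|x(0)\|_\infty/\varepsilon\big). \tag{5.1}
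$$

**Lemma 10.** *If $D\ge1$, $N-D\ge n$, $t_N<\infty$ and $e^{D/K}>G_N$, then*
$$\nu_N(t_N-t_{N-D})>1 .$$

*Proof.* Choose $R$ with $|R|=N$ and $\tau_R=t_N$. Let $P$ be its ancestor in generation $N-D$. The time interval of the passage $(P,D)$ lies in $[t_{N-D},t_N]$. Its height is at most $G_N$ by (5.1). By Proposition 9, the passage is not fast. ∎

*Proof of Theorem 1.* Let $c=e^{-L}/\lambda$. Suppose that $T_*<\infty$ and $T_*\,\omega(u^0)<c$. Then (4.1) holds with $T=T_*$ and some $n$.

If $t_N=\infty$ for some $N\ge n$, then (5.1) and Lemma 6 bound $x$ on $\mathcal T\times[0,T_*)$, which is impossible. Hence
$$0<t_n<t_{n+1}<\dots<T .$$
In the rest of this proof, primed constants may depend on the solution.

Put $D_N=\lceil2K\log N\rceil$ and $\Delta_N=t_N-t_{N-D_N}$. For large $N$ we have $N-D_N\ge n$ and $e^{D_N/K}\ge N^2>G_N$. So Lemma 10 gives

$$
\nu_N\Delta_N>1. \tag{5.2}
$$

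In the inviscid case this is already a contradiction.

In general, divide $I=[t_{N-1},t_N]$ into $1+\lfloor\nu_N|I|\rfloor$ equal intervals $J$. Each triple $(O,N,J)$ is admissible, and $N-1\ge7\log G_N$ for large $N$. By (5.1) and (3.8), every $Q$ in generation $N-1$ satisfies
$$\int_J|x_Q|\le1+C_0G_N\le C'N .$$
Sum over the intervals $J$ and compare with Lemma 7. Using $\log(1/(\varepsilon|I|))\ge2$, $|I|\le\Delta_N$ and (5.2), we get
$$\nu_Nt_n\le C'N(1+\nu_N|I|)\le2C'N\nu_N\Delta_N .$$
By (5.2), $\nu_N>0$. Therefore $\Delta_N\ge c'/N$ for all large $N$.

For large $k$, the range $[2^k,2^{k+1}]$ contains $\lfloor2^k/D_{2^{k+1}}\rfloor$ successive blocks of length $D_{2^{k+1}}=O(k)$. Across each block, $t_N$ increases by at least $c'2^{-k-1}$. Thus
$$t_{2^{k+1}}-t_{2^k}\ge c''/k .$$
Summing over $k$ gives $t_N\to\infty$, which contradicts $t_N<T$. ∎

## 6. Growth of norms and relaxation

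In this section the model is inviscid, and constants may also depend on $s$.

### The upper bound in Theorem 2

Let $s>1$, $\|u^0\|_{H^s}\le1$ and $T\ge3$. The solution is global by Theorem 1.

Since $|x_Q(0)|\le\lambda^{1-(s-1)|Q|}$, assumption (4.1) holds with $n$ the least integer such that $\lambda^{(s-1)n}\ge\lambda e^LT$. Both $n$ and $G_0$ are $O(\log T)$. Hence there is an integer $D$ with $1\le D\le C+C\log\log T$ and $e^{D/K}>G_{n+D}$.

Put $N=N(T)=n+D$. Since $\nu_N=0$, Lemma 10 forces $t_N=\infty$. Moreover,

$$
T^{1/(s-1)}\le\lambda^{N(T)}\le CT^{1/(s-1)}(\log T)^C. \tag{6.1}
$$

Let $|R|>N$. By Lemma 6, $A_{\tilde R}\le1$ on $[0,T)$, and the children of $R$ are bounded there by $6\varepsilon$. Variation of constants in (2.1) gives
$$|x_R(t)|\le e|x_R(0)|+6e\varepsilon\int_0^t\sum_{R'\in\operatorname{ch}(R)}|x_{R'}|\qquad(t\le T).$$
Multiply by $\lambda^{(s-1)|R|}$ and take the $\ell^2$ norm over $|R|>N$. Since $\varepsilon T\le1$, Gronwall's inequality yields

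$$
\sum_{|R|>N(T)}\lambda^{2s|R|}u_R(T)^2\le C. \tag{6.2}
$$

Conservation of energy now gives $\|u(T)\|_{H^s}\le\lambda^{sN(T)}+C$. The upper bound follows from (6.1).

### The lower bounds in Theorem 2

The tree contains an infinite ray from the root, and data supported on that ray stay supported on it. So it suffices to treat the chain, where $\theta=1$.

Let $s\ge1$ and $\tau\ge3$. Put
$$N=\Big\lfloor\frac{\log_\lambda\tau}{s-1}\Big\rfloor\quad\text{if }s>1,\qquad N=\lfloor\tau^2\rfloor\quad\text{if }s=1 .$$
Let $w$ solve (1.1) with $w_N(0)=-1$ and all other modes initially zero. It is supported on $j\le N$, and it is nonpositive by (2.2).

For this solution, (2.4) shows that each $W_{j,N}$ is nonincreasing and that $W_{0,N}\equiv\lambda$. The triple $(0,N,[0,\tau])$ is admissible, so Proposition 4 gives
$$\tau\lambda^{j+1}|w_j(\tau)|\le\tau W_{j,N}(\tau)\le[W_{j,N}]_{[0,\tau]}\le C\tau^{\beta(j)} .$$
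Therefore
$$\|w(\tau)\|_{H^s}^2\le C\sum_{j=0}^N\lambda^{2(s-1)j}\tau^{2\beta(j)-2}.$$
We split this sum into three parts.

* The terms with $j\le1$ are $O(1)$.
* The terms with $2\le j\le7\log\log\tau$ have $\beta(j)\le3/4$. They contribute at most $C(\log\tau)^C\tau^{-1/2}$.
* The remaining terms have $\tau^{\beta(j)}\le e^2$. They contribute at most $C\tau^{-2}\sum_{j\le N}\lambda^{2(s-1)j}$, which is $O(1)$ by the choice of $N$.

Thus $\|w(\tau)\|_{H^s}\le C_*$ with $C_*$ independent of $\tau$. The function
$$u(t)=-C_*^{-1}\,w(\tau-t/C_*),\qquad 0\le t\le C_*\tau,$$
solves the inviscid chain. It satisfies $\|u(0)\|_{H^s}\le1$ and $\|u(C_*\tau)\|_{H^s}=\lambda^{sN}/C_*$.

This proves both lower bounds for $t\ge3C_*$. For smaller $t$, a stationary solution supported at the root shows that $\Gamma_s(t)\ge1$. ∎

### Proof of Theorem 3

By scaling, assume $\|u^0\|_{H^s}\le1$. Put $E_j=\sum_{i\ge j}u_i^2$. Then $W_{j,N}$ increases to $\lambda^{j+1}E_j^{1/2}$ as $N\to\infty$.

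For fixed $t\ge1$, the triple $(0,N,[0,t])$ is admissible for all large $N$, because $u\in C([0,t];H^s)$. Letting $N\to\infty$ in Proposition 4 gives

$$
[E_j^{1/2}]_{[0,t]}\le Ct^{\beta(j)}. \tag{6.3}
$$

Let $j\ge2$, so that $\beta(j)<1$. Since $E_j'=2\lambda^ju_{j-1}u_j^2$, the function $E_j$ is eventually monotone by (2.2). By (6.3), it cannot be eventually positive and nondecreasing. So it is eventually nonincreasing, and (6.3) gives

$$
E_j(t)^{1/2}\le Ct^{\beta(j)-1}\qquad\text{for all large }t. \tag{6.4}
$$

Fix $r$ with $0\le r<s-1$, and choose $j\ge2$ with $\beta(j)<1-r/(s-1)$. By (6.1), (6.2) and (6.4),
$$\sum_{i\ge j}\lambda^{2ri}u_i(t)^2\le\lambda^{2rN(t)}E_j(t)+C\lambda^{-2(s-r)N(t)}\longrightarrow0 .$$

It remains to treat finitely many modes. By (6.4), $u_i(t)\to0$ for each $i\ge2$. Since $u_0'=-\lambda u_1^2$ and $u_0$ is bounded, $u_0$ converges and $u_1\in L^2(0,\infty)$. As $u_1'$ is bounded, $u_1(t)\to0$. Conservation of energy identifies the limit of $u_0$ as $\pm\|u^0\|_{\ell^2}$. ∎
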